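\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ord}{ord}

\title{The size as $p\rightarrow\infty$ of the Hilbert-Kunz multiplicity\\ of an isolated hypersurface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gessel and Monsky found the limit as $p\rightarrow\infty$ of the Hilbert-Kunz multiplicity, $\mu$, of a diagonal hypersurface. We show that their formula controls every isolated hypersurface singularity. For any smooth form of degree $d$, in any number of variables, $\mu$ lies, up to $O(1/p)$, between the limits for the Fermat forms of degrees $d$ and $2d-2$; these differ by a factor less than $2$. For an isolated singularity with polar invariants $\theta_i$, $\mu$ is at most the limit for $\sum x_i^{\lceil 2\theta_i\rceil}$, up to the same error. There are parallel results for the $F$-signature and for complete intersections.
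\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$, and let $\m$ be the maximal ideal of $S=k[[x_1,\ldots,x_s]]$. For $q=p^n$ put $A_q=S/(x_1^q,\ldots,x_s^q)$, and put $A=A_p$. Given a sequence $h=(h_1,\ldots,h_c)$ in $\m$, with $r=s-c>0$, set
\[
e_n(h)=\dim A_q/(h),\qquad a_n(h)=\dim\,(h_1\cdots h_c)^{q-1}A_q .
\]
When $h$ is a regular sequence, $e_n/q^r$ tends to the Hilbert-Kunz multiplicity $\mu$ of $S/(h)$, and $a_n/q^r$ tends to its $F$-signature $\sigma$; see \cite{BST,Tu}. The main case is $c=1$, a single equation $h$.

For $h=\sum x_i^{d_i}$, Gessel and Monsky \cite{GM} used the work of Han and Monsky \cite{HM} to find the limit of $\mu$ as $p\rightarrow\infty$. Caminata, Shideler, Tucker and Zerman \cite{CSTZ} did the same for $\sigma$. Let $\rho$ be the density of $\sum U_i/d_i$, the $U_i$ being independent and uniform on $[-\frac12,\frac12]$. The two limits may be written
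\begin{align*}
L(d_1,\ldots,d_s)&=\sum_{\lambda\in\Z}\rho(\lambda)=1+2\sum_{n\ge1}\prod_i\frac{\sin(\pi n/d_i)}{\pi n/d_i},\\
L'(d_1,\ldots,d_s)&=\sum_{\lambda\in\Z}\rho(\lambda+\tfrac12)=1+2\sum_{n\ge1}(-1)^n\prod_i\frac{\sin(\pi n/d_i)}{\pi n/d_i};
\end{align*}
the right-hand expressions come from Poisson summation. When every $d_i$ is $d$ we write $L_s(d)$ and $L'_s(d)$.

Meng \cite{Me} and Castillo-Rey \cite{CR} have extended these calculations to further polynomials built from pieces in disjoint sets of variables. Much less has been known about an arbitrary smooth form of degree $d$, that is, a form defining a smooth projective hypersurface. For $s=3$, Trivedi's work \cite{Tr} gives $\mu\rightarrow 3d/4$. For all $s$ there is a lower bound for $\mu$ due to Buchweitz and Chen \cite{BC}, and there is the trivial upper bound $d$. Liu and Pande \cite{LP} bound $\sigma$ away from $0$ when $s\ge\binom{2d-1}{d}+d$, by degenerating to a toric hypersurface. Ajit and Apsley \cite{AA} have since shown that $\sigma$ stays away from $0$ for the reductions of any fixed klt singularity.

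We compare arbitrary isolated singularities with diagonal ones. The main results are these.

\begin{itemize}
\item[(A)] For \emph{every} smooth form of degree $d\ge2$ in $s$ variables,
\[
L_s(d)-\frac Cp\le\mu\le L_s(2d-2)+\frac Cp,\qquad
L'_s(2d-2)-\frac Cp\le\sigma\le L'_s(d)+\frac Cp,
\]
with $C$ depending only on $s$ and $d$ (Theorem \ref{smooth}). So the Gessel-Monsky value is always correct to within a factor $2-2/d$. For $p$ large, $\mu$ has the order of magnitude $1+d/\sqrt s$, and for fixed $d$ both $\mu-1$ and $1-\sigma$ are exponentially small in $s$. Theorem \ref{ci} gives bounds for smooth complete intersections.

\item[(B)] Suppose $h\in\Q[x_1,\ldots,x_s]$ has an isolated singularity, and $\theta_i$ is the {\L}ojasiewicz exponent of its restriction to a general $i$-dimensional subspace. With $d_i=\lceil2\theta_i\rceil$ we have $\mu\le L(d_1,\ldots,d_s)+O(1/p)$ and $\sigma\ge L'(d_1,\ldots,d_s)-O(1/p)$ (Theorem \ref{teissier}).

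\item[(C)] Adding to such an $h$ terms of degree at least $\max(2\theta_s,3)$ changes $\mu$ and $\sigma$ only by $O(1/p)$ (Theorem \ref{jet}).
\end{itemize}

It seems likely that $\mu\rightarrow L_s(d)$ for every smooth form. We do not prove this, nor that the limit exists. Our bounds have most to say when $s$ is large.

Statement (B) is modelled on Teissier's conjecture, proved by Dirks and Musta\c{t}\u{a} \cite{DM}, that the minimal exponent of $h$ is at least $\sum1/(\theta_i+1)$. The deformation we use to split off one variable is taken from Loeser's work on that conjecture \cite{Lo}. Statement (C) may be compared with the $\m$-adic continuity of $\mu$ and $\sigma$ for fixed $p$, due to Polstra and Smirnov \cite{PS}.

All three results come from one inequality, Theorem \ref{perturb}. If $J$ is the Jacobian ideal, Tougeron's theorem \cite{To} says that a perturbation in $\m J^2$ can be undone by a change of coordinates. We show that for large $p$ it is enough, as far as $\mu$ and $\sigma$ are concerned, to control the perturbation by the \emph{integral closure} of $J^2$. For a smooth form this closure contains $\m^{2d-2}$ whatever $s$ may be, while $J$ itself omits forms of degree $s(d-2)$.

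The rest of this section reduces matters to $q=p$. Uniform estimates of this kind are known (see \cite{GM,Sm}), but the tool that proves them here will be needed again. It is the device of differentiating a relation modulo $p$-th powers, familiar from \cite{Mo} and \cite{BS}. Throughout we use the fact that $A_q$ is Gorenstein, so that $\dim\,(0:I)=\dim A_q/IA_q$ for every ideal $I$.

\begin{definition}\label{defJ}
$J(h)$ is the ideal generated by $h_1,\ldots,h_c$ and the $c\times c$ minors of $(\partial h_j/\partial x_i)$. A number $\nu$ is a \emph{bound} for $h$ if some $k$-linear combination $\delta$ of these minors has $\dim A_q/(h,\delta)\le\nu q^{r-1}$ for all $q$.
\end{definition}

Let $\delta$ be any linear combination of the minors, and fix $j$. Replacing $h_j$ in $\delta$ by a variable element of $S$ defines a derivation $\xi$ with $\xi h_j=\delta$ and $\xi h_i=0$ for $i\ne j$. Like every derivation, $\xi$ kills $q$-th powers, and so it acts on $A_q$.

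\begin{lemma}\label{deriv}
Let $T$ and $\xi$ be endomorphisms of a $k$-vector space, and suppose $\delta=\xi T-T\xi$ commutes with $T$. Put $K_b=\ker T^b$. If $b>0$ is prime to $p$, then $\delta K_b\subset K_{b-1}+TK_{b+1}$.
\end{lemma}

\begin{proof}
For $w\in K_b$ we have $0=\xi T^bw=T^{b-1}(T\xi w+b\delta w)$. So $T\xi w+b\delta w\in K_{b-1}$. Applying $T$ once more gives $T^{b+1}\xi w=0$.
\end{proof}

\begin{theorem}\label{level}
If $\nu$ is a bound for the regular sequence $h$, then $\mu-e_1/p^r$ and $a_1/p^r-\sigma$ both lie between $0$ and $c\nu/2p$.
\end{theorem}

\begin{proof}
Fix $n\ge2$ and $j$, and take $\delta$ and $\xi$ as above. Let $I=(h_1^p,\ldots,h_{j-1}^p,h_{j+1},\ldots,h_c)$. Let $M$ be a $\xi$-stable ideal of $A_q$ killed by $I$, and let $T$ be $h_j$ acting on $M$. The modules $N_b=T^{b-1}K_b$ form a decreasing chain inside $K_1$, and $\dim N_b=\dim K_b-\dim K_{b-1}$. When $p\nmid b$, Lemma \ref{deriv} gives $\delta N_b\subset N_{b+1}$. Therefore
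\begin{equation}\label{step}
0\le\dim N_b-\dim N_{b+1}\le\dim(N_b\cap\ker\delta)\le\dim A_q/(I,h_j,\delta)\le p^{j-1}\nu q^{r-1}.
\end{equation}
Now set
\[
E_j=\dim A_q/(h_1^p,\ldots,h_j^p,h_{j+1},\ldots,h_c),\qquad
F_j=\dim\,(h_1\cdots h_j)^{q-p}(h_{j+1}\cdots h_c)^{q-1}A_q.
\]
With $M=(0:I)$ we have $E_{j-1}=\dim N_1$ and $E_j=\sum_{b=1}^p\dim N_b$. With $M$ generated by $(h_1\cdots h_{j-1})^{q-p}(h_{j+1}\cdots h_c)^{q-1}$ we have $F_{j-1}=\dim N_q$ and $F_j=\sum_{b=q-p+1}^q\dim N_b$. By \eqref{step}, both $pE_{j-1}-E_j$ and $F_j-pF_{j-1}$ lie between $0$ and $\binom p2p^{j-1}\nu q^{r-1}$.

Multiply by $p^{c-j}$ and sum over $j$. We have $E_0=e_n$ and $F_0=a_n$, while flatness of Frobenius gives $E_c=p^se_{n-1}$ and $F_c=p^sa_{n-1}$. So in passing from $n-1$ to $n$, $e_n/q^r$ rises, and $a_n/q^r$ falls, by an amount between $0$ and $c\nu(p-1)/2q$. Sum over $n\ge2$.
\end{proof}

\section{The perturbation inequality}

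\begin{definition}\label{defD}
For two sequences $h$ and $h'$ of the same length in $\m$,
\[
\Delta(h,h')=\max\bigl(e_1(h)-e_1(h'),\ a_1(h')-a_1(h)\bigr).
\]
\end{definition}

Thus $\Delta(h,h')\le0$ says that $h$ is no more singular than $h'$, as measured by $e_1$ and $a_1$. Clearly $\Delta(h,h'')\le\Delta(h,h')+\Delta(h',h'')$. Note also that $e_1$ is the corank of a linear map and $a_1$ is the rank of one. So if a sequence $h_\tau$ depends polynomially on $\tau\in k$, then
\begin{equation}\label{semi}
\Delta(h_\tau,h_0)\le0\quad\text{for all but finitely many }\tau .
\end{equation}
We need an inequality in the opposite direction, saying that a deformation cannot improve $h$ by much. In this section $p$ is odd.

\begin{lemma}\label{key}
Let $M$ be a finite-dimensional $S$-module, $T$ an $S$-linear endomorphism of $M$, and $K_b=\ker T^b$. Let $J$ be an ideal with
\begin{equation}\label{lower}
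JK_b\subset K_{b-1}+TK_{b+1}\qquad(0<b<p).
\end{equation}
Suppose that $g\in S$ has $g^{(p+1)/2}M=0$, and that $\fa$ is an ideal with $g\fa\subset J^2\fa$. Then
\[
\dim\ker(T+g)\ge\dim\bigl(\fa K_1+(K_1\cap T^{p-1}M)\bigr).
\]
\end{lemma}

\begin{proof}
Put $m=(p-1)/2$. Set $V_i=T^iK_{2i+1}$ for $i\ge0$, and $V_{-1}=K_{-1}=0$. If $0\le i<m$ then $2i+2<p$, and two applications of \eqref{lower} give
\[
J^2K_{2i+1}\subset JK_{2i}+TJK_{2i+2}\subset K_{2i-1}+TK_{2i+1}+T^2K_{2i+3}.
\]
Applying $T^i$, we get $J^2V_i\subset T(V_{i-1}+V_i+V_{i+1})$. Now let
\[
U=\fa\,(V_0+\cdots+V_{m-1})+\sum_{j=0}^mg^jT^{m-j}M .
\]
We claim that $gU\subset TU$. For $i<m$,
\[
g\fa V_i\subset\fa J^2V_i\subset T\fa\,(V_{i-1}+V_i+V_{i+1}).
\]
This lies in $TU$, even for $i=m-1$, because $V_m\subset T^mM\subset U$. For $j<m$ we have $g\cdot g^jT^{m-j}M=T\cdot g^{j+1}T^{m-j-1}M\subset TU$. Finally $g\cdot g^mM=0$. This proves the claim.

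It follows that $(T+g)U\subset TU$, and so
\[
\dim\ker(T+g)\ge\dim U-\dim TU=\dim(U\cap K_1).
\]
But $U$ contains $\fa V_0=\fa K_1$ as well as $T^{p-1}M$.
\end{proof}

The sum of all the $V_i$ is the middle term of the usual weight filtration of the nilpotent part of $T$. Condition \eqref{lower} says that $J$ lowers weights by $1$, so that $J^2$ lowers them as far as $T$ does. In characteristic $p$ this breaks down for Jordan blocks of size $p$, and the second summand of $U$ is there to avoid the difficulty.

\begin{theorem}\label{perturb}
Let $g$ be divisible by the square of an element of $\m$, and let $\fa$ be an ideal with $g\fa\subset J(h)^2\fa$. Let $h'$ be obtained from $h$ by adding $g$ to one of the $h_j$. Then for every $a\in\fa$,
\[
\Delta(h,h')\le\dim A/(h,a).
\]
\end{theorem}

\begin{proof}
We may take $j=1$. Since $p$-th powers of elements of $\m$ vanish in $A$, so does $g^{(p+1)/2}$. The right side of \eqref{lower} is an $S$-module, so it is enough to check \eqref{lower} on generators of $J(h)$.

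To treat $e_1$, let $M=(0:_A(h_2,\ldots,h_c))$ and $T=h_1$. Derivations that kill $h_2,\ldots,h_c$ preserve $M$. So the minors satisfy \eqref{lower} by Lemma \ref{deriv}, and the $h_i$ satisfy it trivially. Here $\dim K_1=e_1(h)$ and $\dim\ker(T+g)=e_1(h')$. Lemma \ref{key} gives
\[
e_1(h)-e_1(h')\le\dim K_1-\dim aK_1=\dim\,(0:_A(h,a))=\dim A/(h,a).
\]

To treat $a_1$, let $M_0=(h_2\cdots h_c)^{p-1}A$. This is a cyclic module killed by $h_2,\ldots,h_c$, and it is preserved by the same derivations. Let
\[
M=M_0\otimes_kk[Z]/(Z^{p-1}),\qquad T=h_1-Z .
\]
The minors satisfy \eqref{lower} as before. Lemma \ref{deriv} with $\xi=Z\,d/dZ$ shows that $ZK_b\subset K_{b-1}+TK_{b+1}$, so $h_1=T+Z$ satisfies \eqref{lower} too.

An element $\sum w_iZ^i$ of $M$ is killed by $T$ just when $h_1w_0=0$ and $h_1w_i=w_{i-1}$ for $i>0$. So taking the coefficient of $Z^{p-2}$ identifies $K_1$ with the kernel, $K$, of $h_1^{p-1}$ on $M_0$. Thus $\dim K_1=\dim M_0-a_1(h)$. Likewise $\dim\ker(T+g)=\dim M_0-a_1(h')$.

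We have $T^p=0$ and $T^{p-1}=\sum_ih_1^{p-1-i}Z^i$. So $T^{p-1}M$ lies in $K_1$, and its image in $K$ contains $h_1M_0$. Let $H=K/h_1M_0$, a submodule of $M_0/h_1M_0$. Lemma \ref{key} gives $a_1(h')-a_1(h)\le\dim H/aH$. Finally,
\[
\dim H/aH=\dim\ker(a\mid H)\le\dim\ker(a\mid M_0/h_1M_0)=\dim M_0/(h_1,a)M_0\le\dim A/(h,a).\qedhere
\]
\end{proof}

\section{The case of forms}

In this section the implied constants depend only on $s$ and the degrees. We first record the diagonal calculation of \cite{GM} and \cite{CSTZ} in the form we need. It rests on Theorem 2.20 of \cite{HM}, which says the following. If $b_1,\ldots,b_m$ are positive integers $\le p$, then the length $D(b_1,\ldots,b_m)$ of $k[T_1,\ldots,T_m]/(\sum T_i,T_1^{b_1},\ldots,T_m^{b_m})$ is the sum of the coefficients of the $t^j$ in $\prod(1-t^{b_i})/(1-t)$, taken over $j\equiv\lfloor\frac12\sum(b_i-1)\rfloor\pmod p$.

\begin{lemma}\label{coef}
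Suppose $s\ge2$, $d_i\ge1$ and $b_i=p/d_i+O(1)$. Then, uniformly in $j$, the coefficient of $t^j$ in $P=\prod_1^s(1-t^{b_i})/(1-t)$ is
\[
\frac{p^{s-1}}{d_1\cdots d_s}\,\rho\Bigl(\frac jp-\sum\frac1{2d_i}\Bigr)+O(p^{s-2}).
\]
\end{lemma}

\begin{proof}
The coefficient and the main term both vanish unless $j=O(p)$. Write $y_+=\max(y,0)$, and let $I$ run over the subsets of $\{1,\ldots,s\}$. Expanding the numerator of $P$ shows that the coefficient is
\[
\frac1{(s-1)!}\sum_I(-1)^{|I|}\Bigl(j-\sum_{i\in I}\frac p{d_i}\Bigr)_+^{s-1}+O(p^{s-2}).
\]
On the other hand, inclusion-exclusion gives
\[
\rho\Bigl(y-\sum\frac1{2d_i}\Bigr)=\frac{d_1\cdots d_s}{(s-1)!}\sum_I(-1)^{|I|}\Bigl(y-\sum_{i\in I}\frac1{d_i}\Bigr)_+^{s-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{diag}
If $s\ge2$ and $h=\sum x_i^{d_i}$, then $e_1/p^{s-1}=L(d_1,\ldots,d_s)+O(1/p)$ and $a_1/p^{s-1}=L'(d_1,\ldots,d_s)+O(1/p)$.
\end{lemma}

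\begin{proof}
We may assume that $p$ exceeds every $d_i$. Put $T_i=x_i^{d_i}$. Then $A$ is a direct sum of $d_1\cdots d_s$ modules of the form $k[T_1,\ldots,T_s]/(T_1^{b_1},\ldots,T_s^{b_s})$, with $b_i=p/d_i+O(1)$.

Such a summand contributes $D(b_1,\ldots,b_s)$ to $e_1$. This is the sum of the coefficients of $P$ over the class of $\gamma=\lfloor\frac12\sum(b_i-1)\rfloor$ modulo $p$. It contributes $b_1\cdots b_s-D(b_1,\ldots,b_s,p-1)$ to $a_1$. Now $D(b_1,\ldots,b_s,p-1)$ is the sum of the coefficients of $P$ over all classes but one, the omitted class being that of $\gamma+p/2+O(1)$. Since $\rho$ is Lipschitz, Lemma \ref{coef} completes the proof.
\end{proof}

\begin{theorem}\label{ci}
Let $h_1,\ldots,h_c$ be forms of degrees $d_j\ge2$ defining a smooth complete intersection in $\mathbb P^{s-1}$. Put $\theta=\sum(d_j-1)$, and write $s=s_1+\cdots+s_c$ with each $s_j\ge2$. Then
\[
\mu\le\prod_jL_{s_j}(2\theta)+O(1/p),\qquad\sigma\ge\prod_jL'_{s_j}(2\theta)-O(1/p).
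\]
\end{theorem}

\begin{proof}
Since $0\le\sigma\le1\le\mu\le d_1\cdots d_c$, we may assume $p>2\theta$. Smoothness means that $J(h)$ is $\m$-primary. So a general linear combination $\delta$ of the minors is a form of degree $\theta$ that is not a zero divisor modulo $(h)$. If $y_1,\ldots,y_{r-1}$ are general linear forms, then $S/(h,\delta,y)$ has length $\nu=\theta d_1\cdots d_c$. Hence $A_q/(h,\delta)$ has $\nu$ generators over $k[y]/(y_1^q,\ldots,y_{r-1}^q)$, and $\nu$ is a bound for $h$.

Split the variables into sets of sizes $s_1,\ldots,s_c$, and let $G_j$ be the sum of the $x_i^{2\theta}$ over the $j$-th set. Then $e_1(G)$ and $a_1(G)$ are the products of the corresponding numbers for the $G_j$ in their own variables. By Lemma \ref{diag} and Theorem \ref{level}, it suffices to prove that $\Delta(h,G)=O(p^{r-1})$ when it is positive. If $h$ is a single quadric, it becomes $G$ after a linear change of variables. We exclude that case, and so have $2\theta>d_j$ for each $j$.

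The forms of degree $\theta$ in $J(h)$ generate an $\m$-primary ideal. For $c\ge2$ this holds because each $d_j\le\theta$, and for $c=1$ it follows from Euler's identity. So $J(h)$ contains a regular sequence of $s$ forms of degree $\theta$. The ideal they generate contains every form of degree $s(\theta-1)+1$. This degree is $N+\theta$, where $N=(s-1)(\theta-1)$.

Now let $h'$ be any sequence congruent to $h$ modulo $\m^{2\theta}$. Each of our $s$ forms is congruent modulo $\m^{\theta+1}$ to an element of $J(h')$. So $\m^{N+\theta}\subset J(h')\m^N+\m^{N+\theta+1}$, and Nakayama's lemma gives $\m^\theta\m^N\subset J(h')\m^N$. Applying this twice,
\[
\m^{2\theta}\m^N\subset J(h')^2\m^N .
\]
Furthermore, passing to initial forms shows that
\[
\dim A/(h',\delta^N)\le\dim A/(h,\delta^N)\le N\nu p^{r-1}.
\]

Take $\tau\ne0$ in $k$. We can pass from $h$ to $h+\tau^{-1}G$ in $s$ steps, each of which adds some $\tau^{-1}x_i^{2\theta}$ to one equation. Theorem \ref{perturb} applies at each step, with $\fa=\m^N$ and $a=\delta^N$. Multiplying the equations by $\tau$ changes neither $e_1$ nor $a_1$, so $\Delta(h,\tau h+G)\le sN\nu p^{r-1}$. For general $\tau$, \eqref{semi} gives $\Delta(\tau h+G,G)\le0$. Hence $\Delta(h,G)\le sN\nu p^{r-1}$.
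\end{proof}

From here to the end of the section $c=1$. Let $B_s$ be the density of $U_1+\cdots+U_s$, so that
\begin{equation}\label{spline}
L_s(d)=d\sum_\lambda B_s(\lambda d),\qquad L'_s(d)=d\sum_\lambda B_s\bigl((\lambda+\tfrac12)d\bigr).
\end{equation}
The bounds in the other direction are easy. When $d\ge s/2$, the one for $e_1$ is that of \cite{BC}.

\begin{lemma}\label{easy}
For any form $h$ of degree $d$, $e_1/p^{s-1}\ge L_s(d)-O(1/p)$ and $a_1/p^{s-1}\le L'_s(d)+O(1/p)$.
\end{lemma}

\begin{proof}
The graded space $A$ has a homogeneous basis made up of Jordan chains $v,hv,\ldots,h^{b-1}v$, with $b\le p$. There are $e_1$ chains, and $a_1$ of them have length $p$. Fix $j_0$, and let $\Sigma$ be the set of integers congruent modulo $dp$ to one of $j_0,\ldots,j_0+d-1$. A chain has at most one member with degree in $\Sigma$, and a chain of length $p$ has exactly one. So
\[
a_1\le\sum_{j\in\Sigma}\dim A_{(j)}\le e_1,
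\]
where $A_{(j)}$ is the part of degree $j$. Lemma \ref{coef}, with each $b_i=p$, gives $\dim A_{(j)}=p^{s-1}B_s(j/p-s/2)+O(p^{s-2})$. Take $j_0=\lfloor sp/2\rfloor$ and then $j_0=\lfloor(s+d)p/2\rfloor$, and use \eqref{spline}.
\end{proof}

\begin{theorem}\label{smooth}
For every smooth form of degree $d\ge2$ in $s\ge2$ variables,
\begin{align*}
L_s(d)-O(1/p)&\le\mu\le L_s(2d-2)+O(1/p),\\
L'_s(2d-2)-O(1/p)&\le\sigma\le L'_s(d)+O(1/p).
\end{align*}
Moreover $L_s(2d-2)\le(2-2/d)L_s(d)$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{ci} with Lemma \ref{easy} and Theorem \ref{level}. The last statement follows from \eqref{spline}, since $B_s$ is even and is non-increasing on $[0,\infty)$.
\end{proof}

The same property of $B_s$ gives $dB_s(0)\le L_s(d)\le1+dB_s(0)$. Also $B_s(0)\sim\sqrt{6/\pi s}$, by the local central limit theorem. This accounts for the order of magnitude $1+d/\sqrt s$ in (A).

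Next put $\kappa(d)=(d/\pi)\sin(\pi/d)$. Fix $d\ge2$ and let $s\rightarrow\infty$. In the series of Section 1 the term $n=1$ dominates, because $|\sin nx|<n\sin x$ for $n\ge2$ and $0<x\le\pi/2$. So $L_s(d)-1$ and $1-L'_s(d)$ are both asymptotic to $2\kappa(d)^s$.

\begin{example}
We have $\kappa(3)=3\sqrt3/2\pi=0.826\ldots$ and $\kappa(4)=2\sqrt2/\pi=0.900\ldots\,$. Suppose $s$ is large, and $p$ is large in terms of $s$. Then for every smooth cubic form in $s$ variables, both $\mu-1$ and $1-\sigma$ lie between $(0.82)^s$ and $(0.91)^s$.
\end{example}

For a form that is not smooth, the codimension of the singular locus takes the place of $s$. In the next theorem $L_t(2)-1$ is the coefficient of $z^{t-1}$ in $\sec z+\tan z$, by \cite{GM}.

\begin{theorem}
Let $h$ be a form of degree $d\ge2$, and suppose the singular locus of $h=0$ has codimension $t\ge2$ in $k^s$. Then
\[
L_t(2)-O(1/p)\le\mu\le L_t(2d-2)+O(1/p),\qquad\sigma\ge L'_t(2d-2)-O(1/p),
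\]
with constants depending only on $t$ and $d$.
\end{theorem}

\begin{proof}
By Bertini's theorem we may choose coordinates so that $h^0=h(x_1,\ldots,x_t,0,\ldots,0)$ is a smooth form in $t$ variables. Replace $x_i$ by $\tau x_i$ for $i>t$ and let $\tau\rightarrow0$. Semicontinuity of rank gives $e_n(h)\le q^{s-t}e_n(h^0)$ and $a_n(h)\ge q^{s-t}a_n(h^0)$, where $h^0$ is taken in $t$ variables. Theorem \ref{smooth} for $h^0$ now gives two of the three inequalities.

For the third we may assume $p$ odd. At the generic point of a largest component of the singular locus, the local ring is a non-regular hypersurface of dimension $t-1$. Its Hilbert-Kunz multiplicity is at most $\mu$, since this multiplicity does not increase under localization of a hypersurface \cite{Ku}. By \cite{ES} (or trivially, if $t=2$) it is at least that of $\sum_1^tx_i^2$. Apply Theorem \ref{smooth} with $d=2$.
\end{proof}

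\section{The case of an isolated singularity}

Now the $h_j$ are polynomials over $\Q$ with no constant or linear terms. We write $\mu$, $\sigma$ and $\Delta$ for the invariants of their reductions modulo a large prime $p$, and implied constants may depend on the polynomials. Only finitely many identities get reduced modulo $p$. So the arguments apply equally to complex coefficients, with a finitely generated subring of $\C$ in place of $\Z[1/n]$.

\begin{definition}\label{defth}
We say that $h$ has an \emph{isolated singularity} if $J(h)$ is $\m$-primary in $\C[[x]]$. Its \emph{{\L}ojasiewicz exponent} $\theta(h)$ is then the supremum of $\ord_\gamma J(h)/\ord_\gamma\m$, over the non-constant formal arcs $\gamma$ through the origin.
\end{definition}

Note that $1\le\theta(h)<\infty$. A single equation is integral over the ideal of its partial derivatives, so for $c=1$ this is the usual exponent. By the curve criterion for integral dependence \cite{LT}, every element of $\m^e$ is integral over $J(h)^2$ once $e\ge2\theta(h)$.

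\begin{lemma}\label{reduce}
Suppose $h$ has an isolated singularity.
\begin{enumerate}
\item[(i)] Some $\nu$ is a bound for $h$ modulo every large $p$.
\item[(ii)] Let $g\in\Q[x]$ be divisible by the square of a linear form, and integral over $J(h)^2$ at the origin. Obtain $h^\epsilon$ from $h$ by adding $\epsilon g$ to one of the $h_j$. Then there is a $C$ with $\Delta(h,h^\epsilon)\le Cp^{r-1}$ for all large $p$ and all $\epsilon\in k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a general rational combination $\delta$ of the minors, and general rational linear forms $y_1,\ldots,y_{r-1}$. In $\Q[x]_\m$ the ideal $(h,\delta,y)$ contains some $\m^u$, and this persists modulo large primes. So $A_q/(h,\delta)$ has at most $u^s$ generators over $k[y]/(y_1^q,\ldots,y_{r-1}^q)$. This proves (i), with $\nu=u^s$.

For (ii), write $J=J(h)$. An equation of integral dependence shows that $g^{N+1}\in J^2(J^2,g)^N$ in $\Q[x]_\m$ for some $N$. This too persists modulo large primes. It follows that $\fa=(J^2,g)^N$ has $\epsilon g\fa\subset J^2\fa$. Apply Theorem \ref{perturb} with $a=\delta^{2N}$, noting that $\dim A/(h,\delta^{2N})\le2N\nu p^{r-1}$.
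\end{proof}

\begin{theorem}\label{jet}
Suppose $h$ has an isolated singularity with exponent $\theta$, and $h'\equiv h$ modulo $\m^e$, where $e\ge\max(2\theta,3)$. Then $\mu(h')-\mu(h)$ and $\sigma(h')-\sigma(h)$ are $O(1/p)$.
\end{theorem}

\begin{proof}
Over $\Q$ the ideal $\m^e$ is generated by $e$-th powers of linear forms. So we can pass from $h$ to $h'$ in finitely many steps, each adding a multiple of such a power to one equation. Let $h''$ be any sequence met on the way. The generators of $J(h'')$ agree with those of $J(h)$ modulo $\m^{e-1}$, and our hypothesis gives $e-1>\theta$. So the two ideals have the same order on every arc. Thus $h''$ has an isolated singularity with exponent $\theta$.

Lemma \ref{reduce}(ii) therefore applies to each step, both forwards and backwards. It shows that $e_1(h')-e_1(h)$ and $a_1(h')-a_1(h)$ are $O(p^{r-1})$. Now use Lemma \ref{reduce}(i) and Theorem \ref{level}.
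\end{proof}

\begin{example}
A smooth cubic form has $\theta=2$. So for an ordinary triple point the limiting behavior of $\mu$ and $\sigma$ depends only on the tangent cone. For instance, if $h=\sum_1^sx_i^3+g$ with $g\in\m^4$ arbitrary, then $\mu\rightarrow L_s(3)$ and $\sigma\rightarrow L'_s(3)$. For $s=4$ these limits are $2$ and $\frac18$. Here $g$ may be $x_1x_2x_3x_4$, which is not in the Jacobian ideal of the cubic.
\end{example}

Finally let $c=1$, and let $h$ have an isolated singularity. Write $h_{(i)}=h(x_1,\ldots,x_i,0,\ldots,0)$, a polynomial in $i$ variables. After a general rational linear change of coordinates, every $h_{(i)}$ has an isolated singularity. The numbers $\theta_i=\theta(h_{(i)})$ are then the ones that occur in Teissier's conjecture. Note that $\theta_1+1$ is the order of $h_{(1)}$, and that $\theta_1+1\le2\theta_1$.

\begin{theorem}\label{teissier}
Suppose each $h_{(i)}$ has an isolated singularity. Let $d_1,\ldots,d_s$ be integers with $d_1\ge\theta_1+1$ and with $d_i\ge2\theta_i$ for $i\ge2$. Then
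\[
\mu\le L(d_1,\ldots,d_s)+O(1/p),\qquad\sigma\ge L'(d_1,\ldots,d_s)-O(1/p).
\]
\end{theorem}

\begin{proof}
Let $H_i=h_{(i)}+\sum_{j>i}x_j^{d_j}$, so that $H_s=h$ and $H_0=\sum x_j^{d_j}$. By Theorem \ref{level}, Lemma \ref{reduce}(i) and Lemma \ref{diag}, it suffices to show that $\Delta(H_i,H_{i-1})\le Cp^{s-2}$ for each $i$.

Suppose $i\ge2$. The ideal $J(H_i)$ contains the $x_j^{d_j-1}$ with $j>i$, and hence contains $J(h_{(i)})$. So $H_i$ has an isolated singularity, and $x_i^{d_i}$ is integral over $J(H_i)^2$. By Lemma \ref{reduce}(ii),
\[
\Delta\bigl(H_i,\ H_i+\tau^{-d_i}x_i^{d_i}\bigr)\le Cp^{s-2}\qquad\text{for all }\tau\ne0\text{ in }k.
\]
The automorphism $x_i\mapsto\tau x_i$ of $A$ takes the second polynomial to
\[
H_i(x_1,\ldots,\tau x_i,\ldots,x_s)+x_i^{d_i}.
\]
At $\tau=0$ this is $H_{i-1}$. Taking $\tau$ general and using \eqref{semi}, we get $\Delta(H_i,H_{i-1})\le Cp^{s-2}$.

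There remains $i=1$. Put $m=\theta_1+1\le d_1$. For large $p$ and general $\tau$, the polynomials $h_{(1)}$ and $\tau x_1^m+x_1^{d_1}$ both have order $m$. So they act on $k[x_1]/(x_1^p)$ by conjugate operators, and hence $H_1$ and $\tau x_1^m+H_0$ act on $A$ by conjugate operators. By \eqref{semi}, $\Delta(H_1,H_0)\le0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} R. Ajit and D. Apsley, Uniform positivity of the $F$-signature and pure descent of klt singularities, arXiv:2611.26163.

\bibitem{BS} B. Bhatt and A. K. Singh, The $F$-pure threshold of a Calabi-Yau hypersurface, Math. Ann. 362 (2015).

\bibitem{BST} M. Blickle, K. Schwede and K. Tucker, $F$-signature of pairs: continuity, $p$-fractals and minimal log discrepancies, arXiv:1111.2762.

\bibitem{BC} R.-O. Buchweitz and Q. Chen, Hilbert-Kunz functions of cubic curves and surfaces, J. Algebra 197 (1997).

\bibitem{CSTZ} A. Caminata, S. Shideler, K. Tucker and F. Zerman, $F$-signature functions of diagonal hypersurfaces, arXiv:2403.12863.

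\bibitem{CR} J. Castillo-Rey, Limit $F$-invariants of the simple singularities and the Fermat hypersurfaces, arXiv:2609.39133.

\bibitem{DM} B. Dirks and M. Musta\c{t}\u{a}, Minimal exponents of hyperplane sections: a conjecture of Teissier, arXiv:2008.10345.

\bibitem{ES} F. Enescu and K. Shimomoto, On the upper semi-continuity of the Hilbert-Kunz multiplicity, J. Algebra 285 (2005).

\bibitem{GM} I. M. Gessel and P. Monsky, The limit as $p\rightarrow\infty$ of the Hilbert-Kunz multiplicity of $\sum x_i^{d_i}$, arXiv:1007.2004.

\bibitem{HM} C. Han and P. Monsky, Some surprising Hilbert-Kunz functions, Math. Z. 214 (1993).

\bibitem{Ku} E. Kunz, On Noetherian rings of characteristic $p$, Amer. J. Math. 98 (1976).

\bibitem{LT} M. Lejeune-Jalabert and B. Teissier, Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e, Ann. Fac. Sci. Toulouse Math. 17 (2008).

\bibitem{LP} Y. Liu and S. Pande, On positivity of the limit $F$-signature, arXiv:2605.16636.

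\bibitem{Lo} F. Loeser, Exposant d'Arnold et sections planes, C. R. Acad. Sci. Paris S\'er. I Math. 298 (1984).

\bibitem{Me} C. Meng, Limits of $F$-invariants and Riemann-Stieltjes integral, arXiv:2507.13898.

\bibitem{Mo} P. Monsky, Mason's theorem and syzygy gaps, J. Algebra 303 (2006).

\bibitem{PS} T. Polstra and I. Smirnov, Continuity of Hilbert-Kunz multiplicity and $F$-signature, arXiv:1707.04366.

\bibitem{Sm} I. Smirnov, On semicontinuity of multiplicities in families, Doc. Math. 25 (2020).

\bibitem{To} J.-C. Tougeron, Id\'eaux de fonctions diff\'erentiables I, Ann. Inst. Fourier 18 (1968).

\bibitem{Tr} V. Trivedi, Semistability and Hilbert-Kunz multiplicities for curves, J. Algebra 284 (2005).

\bibitem{Tu} K. Tucker, $F$-signature exists, Invent. Math. 190 (2012).

\end{thebibliography}

\end{document}
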